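\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem}{Theorem}
\newtheorem*{fact}{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\seq}{\subseteq}
\newcommand{\df}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Freeness of MV-algebras is undecidable]{Freeness is undecidable for subalgebras and retracts of free MV-algebras}
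\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $n\geq 5$, no algorithm decides whether finitely many given {\L}ukasiewicz formulas in $n$ variables generate a free MV-algebra. This settles a problem of L.\ M.\ Cabrer and D.\ Mundici [J.\ Logic Comput.\ 25 (2015)]. Freeness remains undecidable for retracts of free MV-algebras, which settles a second problem of theirs. Moreover, no finitely presented MV-algebra of dimension at least five can be recognised from its presentations. The main tool is an invertible form of the squeezing lemma of M.\ Abbadini and L.\ Spada.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Whether a given algebra is free is a basic decision problem, and the answer depends on how the algebra is given. Freeness of a group cannot be read off a finite presentation, by the Adian--Rabin theorem, whereas a subgroup of a free group is always free.

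For lattice-ordered abelian groups the problem is geometric. By work of Beynon \cite{Bey77}, two finitely presented ones are isomorphic exactly when two associated polyhedra are piecewise linearly (PL) homeomorphic. S.\ P.\ Novikov proved that the $n$-sphere cannot be recognised algorithmically for $n\geq5$ (see \cite{VKF74}). From this, Glass and Madden \cite{GM84} deduced that freeness of lattice-ordered abelian groups is undecidable.

Our subject is MV-algebras, the algebraic semantics of {\L}ukasiewicz logic. They are equivalent to lattice-ordered abelian groups with a strong unit \cite{Mun86}, and the unit changes the geometry. Finitely presented MV-algebras correspond to rational polyhedra, with the free algebra $\FF_n$ corresponding to the cube $[0,1]^n$. Isomorphisms now correspond to PL homeomorphisms with \emph{integer} coefficients, which preserve the number of points of each denominator. The argument of Glass and Madden therefore breaks down: Novikov's complexes grow with the word that they encode, while the cube cannot be enlarged.

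Several neighbouring problems are in fact decidable. Mundici \cite{Mun09} showed how to recognise $\FF_1$. Cabrer and Mundici \cite[Section 4]{CM15} showed how to decide whether given terms generate the whole of $\FF_n$. They asked whether one can also decide if the generated subalgebra is free, or isomorphic to $\FF_n$ \cite[Problem 4.10]{CM15}. Later they proved that equality of two retracts of a free MV-algebra is decidable, and left open the same question for isomorphism \cite[Theorem 7.8 and the problem after it]{CMret}. We answer these questions in the negative.

\begin{mtheorem}[Main Result]
It is undecidable whether an MV-algebra is free, and also whether it is isomorphic to $\FF_n$, when the algebra is given in any one of the following ways:
\begin{enumerate}
\item by a finite presentation on $2n+1$ generators, for fixed $n\geq5$;
\item as the subalgebra of $\FF_n$ generated by $2n+1$ terms, for fixed $n\geq5$;
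\item as the range of an idempotent endomorphism of $\FF_{2n+1}$, for fixed $n\geq6$.
\end{enumerate}
\end{mtheorem}

The bound $n\geq5$ is the one in Novikov's theorem. Our method says nothing about $2\leq n\leq4$, because Theorem~\ref{t:kervaire} is not available there. The status of the question ``is the algebra isomorphic to $\FF_n$?'' is thus as follows.
\begin{center}
\begin{tabular}{|r|cccc|}
\hline
 & $n=1$ & $2\leq n\leq 4$ & $n=5$ & $n\geq6$\\
\hline
presentation & decidable & ? & undecidable & undecidable\\
subalgebra & decidable & ? & undecidable & undecidable\\
retract & decidable & ? & ? & undecidable\\
\hline
\end{tabular}
\end{center}\vspace{1em}

Our construction fits inside an arbitrarily small open set, so it applies to every polyhedron of large enough dimension. Fix a finitely presented group $G$ with unsolvable word problem.

\begin{fact}
Let $X\seq[0,1]^m$ be any rational polyhedron of dimension at least $5$. From a word $w$ in the generators of $G$ one can compute a rational polyhedron $X_w\seq[0,1]^{2m+1}$ that is $\Z$-homeomorphic to $X$ if $w=1$, and is not homotopy equivalent to $X$ if $w\neq1$.
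\end{fact}

Hence \emph{every} finitely presented MV-algebra whose polyhedron has dimension at least $5$ is unrecognisable. This is the counterpart of Novikov's theorem in the integral geometry discussed in \cite[Section 7]{Mun19}.

The idea comes from Abbadini and Spada \cite{AS25}, who met a similar lack of space when studying unification with a bounded number of variables. Their squeezing lemma creates room inside a fixed cube by pushing a free face of a simplex inwards, and large prime denominators remove the arithmetic obstruction to doing so. They use the room to make a map wind further around a hole. Their squeezing map is by design not surjective, whereas we need automorphisms.

After the preliminaries of Section~\ref{s:prelim}, we show in Section~\ref{s:squeeze} that squeezing can be performed by homeomorphisms when one dimension is to spare. On generic sets these can be given integer coefficients. In Section~\ref{s:slabs} we deduce that a thin slab can be knotted in any prescribed way, with integer coefficients, inside any open subset of $\R^n$. In Section~\ref{s:loops} we cut out one such slab, drag a hole in its bottom face along a loop that encodes $w$, and glue the slab back. The slab does not depend on $w$, and a null-homotopy of any length can be carried out inside it. Section~\ref{s:main} proves the Fact and the Main Result.

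\section{MV-algebras, rational polyhedra and regluing}\label{s:prelim}

We write $I\df[0,1]$ and measure distances in the maximum norm. We use standard PL topology, such as collapses, regular neighbourhoods and general position, as in \cite{RS72}.

A \emph{rational polyhedron} is a finite union of simplices with rational vertices. A map from a subset of $\R^m$ to $\R^l$ is a \emph{$\Z$-map} if it is continuous and agrees at each point with one of finitely many affine maps with integer coefficients. Such maps are closed under composition, sums, maxima, minima, and pasting over finitely many closed sets. A \emph{$\Z$-homeomorphism} is a bijective $\Z$-map whose inverse is a $\Z$-map. It preserves the \emph{denominator} $\den(x)$ of a rational point $x$, that is, the least common denominator of its coordinates. The MV-algebra of $\Z$-maps $P\to I$ is denoted by $\MM(P)$.

\begin{theorem}[see \cite{Mun11,MS13}]\label{t:duality}
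Let $P$ and $Q$ be rational polyhedra contained in unit cubes.
\begin{enumerate}
\item Every $\Z$-map on $P$ extends to the ambient space. Images and preimages of rational polyhedra under a $\Z$-map on $P$ are rational polyhedra.
\item The $\Z$-maps $I^m\to I$ are the functions defined by MV-terms, and $\FF_m=\MM(I^m)$. Their zero sets are the rational polyhedra in $I^m$. If $P$ is the zero set of $t$, then the relation $t\approx0$ presents $\MM(P)$.
\item $\MM(P)\cong\MM(Q)$ if and only if $P$ and $Q$ are $\Z$-homeomorphic.
\item The components of a $\Z$-map $f\colon I^n\to I^m$ generate a subalgebra of $\FF_n$ isomorphic to $\MM(f(I^n))$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:search}
The theory of the real field is decidable. So, if terms with a given first-order property are known to exist, they can be found by exhaustive search. This takes care of the computability of all the terms used below.
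\end{remark}

A rational simplex in $\R^m$ is \emph{regular} if the vectors $\den(v)(v,1)$, for $v$ a vertex, are part of a basis of $\Z^{m+1}$. We need three standard facts \cite{Mun11,CM12}. Finitely many rational polyhedra can be made subcomplexes of one triangulation by regular simplices. A denominator-preserving bijection between the vertex sets of two regular simplices extends to an affine $\Z$-homeomorphism. A common divisor of the denominators of the vertices of a regular simplex divides the denominator of each of its rational points.

A triangulation by regular simplices is \emph{strongly regular} if, in each maximal simplex, the denominators of the vertices have greatest common divisor $1$.

\begin{theorem}[{\cite[Section 4]{CM12}}]\label{t:retract}
Suppose that $P\seq I^m$ contains a vertex of $I^m$, has a collapsible triangulation, and has a strongly regular triangulation. Then some $\Z$-map retracts $I^m$ onto $P$.
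\end{theorem}

Let $W$ be a closed subset of a space $X$, let $E$ be the closure of $X\setminus W$, and let $\psi$ be a homeomorphism of the frontier $F\df E\cap W$. The \emph{regluing} $X_\psi$ is obtained from the disjoint union of $W$ and $E$ by identifying each $x\in F\seq W$ with $\psi(x)\in E$.

\begin{lemma}\label{l:reglue}
Let $W\seq X\seq I^m$ be rational polyhedra and let $\psi$ be a $\Z$-homeomorphism of $F$. One can compute a rational polyhedron in $I^{2m+1}$ that realises $X_\psi$ as the union of $\Z$-homeomorphic copies of $E$ and $W$. If $\psi$ extends to a $\Z$-homeomorphism of $W$, then $X_\psi$ is $\Z$-homeomorphic to $X$.
\end{lemma}
\begin{proof}
Find $\Z$-maps $f,g\colon I^m\to I^m$ extending $\psi$ and $\psi^{-1}$, and a $\Z$-map $\nu\colon I^m\to I$ with zero set $F$. Embed $W$ by $x\mapsto(f(x),x,\nu(x))$ and $E$ by $x\mapsto(x,g(x),0)$. Both maps are inverted by projections, and they make exactly the required identifications. If $\Psi$ extends $\psi$, then $\Psi$ on $W$ and the identity on $E$ paste to a $\Z$-homeomorphism $X_\psi\to X$.
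\end{proof}

A \emph{lattice sphere} is a simplicial complex that is PL homeomorphic to a sphere and whose vertices are standard basis vectors of some $\R^m$. The next lemma is a special case of results of Beynon \cite{Bey77}.

\begin{lemma}\label{l:chart}
The star of a vertex in a lattice $n$-sphere has a $\Z$-homeomorphism onto a rational polyhedron in $\R^n$ that sends the open star onto an open set.
\end{lemma}
\begin{proof}
For a complex $L$ whose vertices are standard basis vectors, let $c(L)$ be the union of the cones spanned by its simplices. Suppose that $L'$ arises from $L$ by subdividing an edge $ab$ at a new vertex $u$. The linear map that sends $u$ to $a+b$ and fixes the other vertices is a $\Z$-homeomorphism $c(L')\to c(L)$; the $u$-coordinate of its inverse is $\min(x_a,x_b)$.

PL homeomorphic complexes are related by edge subdivisions and their inverses \cite{Ale30}. In particular, the link $L$ of a vertex $v$ is so related to the boundary of the $n$-dimensional cross-polytope. Hence $c(L)$ is $\Z$-homeomorphic to $\R^n$. Forgetting the $v$-coordinate identifies the star of $v$ with $\{x\in c(L)\mid\sum x_i\leq1\}$, and the open star with the part where the inequality is strict.
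\end{proof}

A \emph{chart} is such a map, possibly followed by an element of $\mathrm{GL}_n(\Z)$. We use a chart to identify an open star with an open set $\Omega\seq\R^n$.

\section{An invertible squeezing lemma}\label{s:squeeze}

In this section $\Sigma$ is a lattice $n$-sphere with $n\geq3$. We want to move a polyhedron of codimension two into a small open set. We first do this with real coefficients and then restore integrality.

Let $f,g\colon\R^n\to[0,\eps]$ be Lipschitz functions, with $f$ independent of $x_1$ and $g$ independent of $x_n$. The shears $T(x)\df x+f(x)e_1$ and $S(x)\df x+g(x)e_n$ are homeomorphisms. Put
\[
[f,g]\df S^{-1}\circ T\circ S\circ T^{-1}.
\]
While the four factors are applied, a point stays within distance $\eps$ of its initial position. If one of $f$ and $g$ vanishes all along the way, the other two factors cancel. Hence $[f,g]$ is the identity outside the set $C_{f,g}$ of points within distance $\eps$ of both supports.

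\begin{definition}
If $C_{f,g}$ is a compact subset of a chart $\Omega$, we extend $[f,g]$ by the identity to a homeomorphism of $\Sigma$ and call it a \emph{move}.
\end{definition}

When $f$ and $g$ are $\Z$-maps, the move is a $\Z$-homeomorphism of $\Sigma$.

The map $r$ in the next proof pushes a free face into its simplex, as in the squeezing lemma of \cite[Section 4]{AS25}. A move imitates it by recording the intended displacement in a spare coordinate and then reading it back. This use of two shears goes back to Klee \cite{Kle55}, and the induction along a collapse is the usual one in engulfing \cite{Sta62}.

\begin{lemma}[Invertible squeezing lemma]\label{l:squeeze}
Let $K\seq\Sigma$ be a rational polyhedron of dimension at most $n-2$ and let $U\seq\Sigma$ be open and non-empty. Some composite of moves sends $K$ into $U$.
\end{lemma}
\begin{proof}
Take a rational subdivision of $\Sigma$ that has $K$ as a subcomplex and a vertex in $U$, and in which every simplex lies in the domain of a chart that is affine on it. After finitely many barycentric subdivisions, a PL sphere becomes isomorphic to the boundary of a polytope \cite{AI15}, and hence shellable \cite{BM71}. So we may assume that removing the interior of one $n$-simplex leaves a collapsible complex.

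Perform the elementary collapses in order of decreasing dimension. Once the $n$-simplices are gone, we have a complex of dimension at most $n-1$ that contains the whole $(n-2)$-skeleton, and thus $K$. It collapses to a spanning tree, and then to a vertex in $U$. Working backwards along these collapses, it suffices to prove the following.

\begin{claim}
Let $L'$ collapse to $L$ across a simplex $\sigma$ of dimension at most $n-1$, and let $V\supseteq L$ be open. Some composite of moves sends $L'$ into $V$.
\end{claim}

Indeed, if a composite $h$ of moves sends $L$ into $U$, we apply the claim to $V=h^{-1}(U)$.

Let $\tau$ be the free face of $\sigma$, let $a$ be the opposite vertex, and let $v$ be a vertex of $\tau$. As $\sigma$ is rational and has positive codimension, there is a chart $\Omega\supseteq\sigma$ in which $\sigma$ lies in a hyperplane $x_n=z$ and $e_1$ points from $v$ to $a$. For $x\in\sigma$, let $b(x)$ be the least barycentric coordinate of $x$ at a vertex of $\tau$. Then $\sigma\cap L=\{b=0\}$. Motion in the direction $e_1$ does not increase $b$, and it can leave $\sigma$ only through $\sigma\cap L$.

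Choose a small $\eta>0$ with $\{b<\eta\}\seq V$ and put $Z\df\{b\geq\eta\}$. Choose $\eps>0$ such that the closed $2\eps$-neighbourhood of $Z$ lies in $\Omega\setminus L$. Define
\[
\varphi(x)\df\max\bigl(0,\eps-\dist((x_1,\dots,x_{n-1},z),Z)\bigr).
\]
Let $r(x)\df x+\varphi(x)e_1$ on $\sigma$ and $r(x)\df x$ on $L$. If $x\in\sigma$ and $\varphi(x)>0$, then the segment from $x$ to $x+\eps e_1$ misses $L$ and so stays in $\sigma$. Thus $r$ is a continuous map $L'\to L'$. It translates $Z$ by $\eps e_1$ and maps $L'\setminus Z$ into itself. Therefore $r^l(L')\seq L'\setminus Z\seq V$ for some $l$.

For $0<\delta\leq1/2$, let
\[
f(x)\df\max\bigl(0,\eps-|x_n-z-\delta\eps|/\delta\bigr),\qquad g(x)\df\delta\varphi(x).
\]
The set $C_{f,g}$ lies in the closed $2\eps$-neighbourhood of $Z$, so $[f,g]$ is a move that fixes $L$. For $0\leq s\leq\eps$, the function $f$ has the value $s$ at height $z+\delta s$. Hence, for $x\in\sigma$,
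\[
[f,g](x)=r(x)+\delta\bigl(\varphi(x)-\varphi(r(x))\bigr)e_n .
\]
Letting $\delta\to0$, we see that $r$ is a uniform limit on $L'$ of moves.

Now suppose that a composite $h$ of moves sends $r^{i+1}(L')$ into $V$. A move $h'$ close enough to $r$ on $L'$ sends $r^i(L')$ into the open set $h^{-1}(V)$. Then $h\circ h'$ sends $r^i(L')$ into $V$. Downward induction from $i+1=l$ proves the claim.
\end{proof}

A $\Z$-map can take only a discrete set of values at a rational point, and this is the only obstruction to approximation. The proof is the familiar one for the lattice version of the Stone--Weierstrass theorem.

\begin{lemma}\label{l:profile}
Let $g\colon\R^l\to[0,\infty)$ be continuous and let $\eta>0$. Let $Z_0,Z\seq\R^l$ be compact, with no rational point in $Z$. Let $g_0$ be a $\Z$-map with $0\leq g_0\leq g$ everywhere and $g-g_0<\eta$ on $Z_0$. There is a $\Z$-map $g_1$ with $0\leq g_1\leq g$ everywhere, $g_1=g_0$ on $Z_0$, and $g-g_1<\eta$ on $Z$.
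\end{lemma}
\begin{proof}
The set $Z'\df\{x\in Z\mid g(x)-g_0(x)\geq\eta\}$ is compact and misses $Z_0$. Let $x\in Z'$. Since $x$ has an irrational coordinate, some affine function $\ell$ with integer coefficients satisfies $g(x)-\eta<\ell(x)<g(x)$. Take an open rational box around $x$ that misses $Z_0$ and on which $\ell<g$. A suitable integer multiple $\beta$ of the distance from the complement of the box is a $\Z$-map with $\beta(x)>g(x)$. Then $g_x\df\max(0,\min(\ell,\beta))$ lies between $0$ and $g$, vanishes on $Z_0$, and exceeds $g-\eta$ near $x$. By compactness, the maximum of $g_0$ and finitely many $g_x$ is as required.
\end{proof}

Call a point \emph{generic} if $1$ and its coordinates span a $\Q$-vector space of dimension at least $3$. Call a set generic if all its points are. This property is preserved by $\Z$-homeomorphisms. Deleting one coordinate of a generic point never gives a rational point.

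\begin{lemma}\label{l:integral}
On a compact generic set $K\seq\Sigma$, every composite of moves is a uniform limit of $\Z$-homeomorphisms of $\Sigma$.
\end{lemma}
\begin{proof}
Moves are uniformly continuous and $\Z$-homeomorphisms preserve genericity. By induction it is therefore enough to treat one move $[f,g]$. We shall replace $f$ and $g$ by smaller non-negative $\Z$-maps. The new move is again the identity outside $C_{f,g}$, so we may assume that $K\seq C_{f,g}$.

Fix $\eta>0$. We apply Lemma~\ref{l:profile} four times, regarding $f$ and $g$ as functions of $n-1$ variables. In the first two applications we start from the zero function and $Z_0=\emptyset$. Write $T_i$ and $S_i$ for the shears given by $f_i$ and $g_i$. Choose in turn:
\begin{enumerate}
\item $f_0$ within $\eta$ of $f$ on $K$;
\item $g_0$ within $\eta$ of $g$ on $K_1\df T_0^{-1}(K)$;
\item $f_1$ equal to $f_0$ on $K$ and within $\eta$ of $f$ on $K_2\df S_0(K_1)$;
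\item $g_1$ equal to $g_0$ on $K_1$ and within $\eta$ of $g$ on $K_3\df T_1(K_2)$.
\end{enumerate}
This is possible because each $K_i$ is compact and generic. The first three factors of $[f_1,g_1]$ take $K$ through $K_1$, $K_2$ and $K_3$. At each of the four steps, the factor differs by less than $\eta$ from the corresponding factor of $[f,g]$. Since $f$ and $g$ are Lipschitz, the total error on $K$ tends to $0$ with $\eta$.
\end{proof}

\section{Knotted slabs with integer coefficients}\label{s:slabs}

From now on $k\df n-1$. In this section $Y\seq\R^k$ is a non-empty rational polyhedron. For integers $L,M\geq1$ and $p\geq2$, consider the projective transformation
\begin{equation}\label{eq:rho}
\rho(y,t)\df\frac{(Ly,\,1)}{p-t/M}\in\R^n .
\end{equation}
It embeds a neighbourhood of $Y\times I$ and sends $Y\times I$ onto a rational polyhedron. A map is \emph{level-preserving} if it does not change the last coordinate.

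\begin{definition}
A \emph{slab} over $Y$ is a map $j=\theta\circ\rho$, where $\rho$ is as in \eqref{eq:rho} and $\theta$ is a $\Z$-homeomorphism from a rational polyhedral neighbourhood of $\rho(Y\times I)$ onto a subset of $\R^n$. Its \emph{image} is $j(Y\times I)$.
\end{definition}

A slab is not a $\Z$-map, but it transports the $\Z$-maps that matter to us.

\begin{lemma}\label{l:conjugate}
Let $j$ be a slab over $Y$ and let $\Psi$ be a level-preserving $\Z$-homeomorphism of a rational polyhedron $P\seq Y\times I$. Then $j\Psi j^{-1}$ is a $\Z$-homeomorphism of $j(P)$.
\end{lemma}
\begin{proof}
If $(u,s)=\rho(y,t)$, then $u=Lsy$ and $st=M(ps-1)$. Conjugation by $\rho$ therefore turns an affine piece $y\mapsto Ay+tb+c$ of $\Psi^{\pm1}$ into
\[
u\mapsto Au+LM(ps-1)b+Lsc,
\]
which has integer coefficients.
\end{proof}

Lemma~\ref{l:squeeze} needs codimension two, while $Y\times\{0\}$ has codimension one. We bridge the gap by crushing the vertical segments of $Y$ and keeping its holes open. Write $y=(\hat y,y_k)$ and call the direction of $y_k$ \emph{vertical}. Given a $\Z$-map $\phi\colon\R^k\to\R$ that is non-decreasing in $y_k$, and reals $a,b\geq0$, put
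\[
\Gamma_{a,b}(y,z)\df(\hat y,\ \phi(y)+ay_k-z,\ by_k+z),\qquad \gamma_{a,b}(y)\df\Gamma_{a,b}(y,0).
\]
The last two coordinates of $\Gamma_{a,b}$ add up to $\phi(y)+(a+b)y_k$. Hence $\Gamma_{a,b}$ is a PL homeomorphism of $\R^n$ whenever $a+b>0$.

\begin{lemma}\label{l:flatten}
Let $Y^+$ be an open neighbourhood of $Y$. One can choose $\phi$ and $\eta>0$ so that $\gamma_{0,0}(Y)$ has dimension at most $n-2$ and $\gamma_{a,0}(Y)\seq\gamma_{\eta,0}(Y^+)$ for all $a\in[0,\eta]$.
\end{lemma}
\begin{proof}
Fix a positive number smaller than the distance from $Y$ to the complement of $Y^+$, and let $Z$ be the compact set of points at exactly that distance from $Y$. Cover $Z$ with finitely many open rational boxes $B=\hat B\times(\alpha,\beta)$ whose closures lie in $Y^+\setminus Y$. For each of them let
\[
\phi_B(y)\df\max\bigl(0,\min(y_k-\alpha,\ \beta-\alpha,\ \dist(\hat y,\R^{k-1}\setminus\hat B))\bigr).
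\]
Let $\phi$ be a positive integer multiple of $\sum_B\phi_B$ that is a $\Z$-map. It is constant on each vertical segment contained in $Y$. So the rational polyhedron $\gamma_{0,0}(Y)\seq\R^k\times\{0\}$ meets each vertical line in a finite set, and its dimension is at most $k-1$.

By compactness there is $c>0$ such that each point of $Z$ is at distance at least $c$ from the complement of one of the boxes. A vertical segment from $y\in Y$ to $y'\notin Y^+$ meets $Z$ and crosses such a box from end to end. Hence $|\phi(y')-\phi(y)|\geq c$.

Choose $\eta>0$ with $\eta|y_k|<c$ on $Y$. For $y\in Y$ and $a\in[0,\eta]$, there is $y'$ on the vertical line through $y$ with $\gamma_{a,0}(y)=\gamma_{\eta,0}(y')$. This means that
\[
\bigl(\phi(y')-\phi(y)\bigr)+\eta(y'_k-y_k)=(a-\eta)y_k .
\]
The two summands on the left do not have opposite signs. Thus $|\phi(y')-\phi(y)|<c$, and so $y'\in Y^+$.
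\end{proof}

\begin{theorem}\label{t:slab}
Let $n\geq3$, let $e$ be a PL embedding into $S^n$ of an open neighbourhood $V$ of $Y\times\{0\}$ in $\R^n$, and let $U\seq\R^n$ be open and non-empty. There are a slab $j$ over $Y$ with image in $U$ and a homeomorphism $S^n\to\R^n\cup\{\infty\}$ that sends $e(y,0)$ to $j(y,0)$ for every $y\in Y$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:flatten} to a bounded $Y^+$ with $Y^+\times\{0\}\seq V$, and put $K\df\gamma_{0,0}(Y)$.

\smallskip
\noindent\textbf{Step 1: a lattice sphere.}
The compact set $\bigcup_{0\leq a\leq\eta}\gamma_{a,0}(Y)$ lies in the open set $\Gamma_{\eta,0}(V)$. Take the cubes of a fine rational grid that meet it, and thicken their union by a third of the mesh. This gives a neighbourhood $R\seq\Gamma_{\eta,0}(V)$ of that set which is a compact PL manifold and a union of cubes of the grid $\frac1L\Z^n$, for some $L$. Replace $Y$, $R$, $\phi$ and $e$ by $LY$, $LR$, $L\phi(\cdot/L)$ and $e(\cdot/L)$. The parameter $L$ in \eqref{eq:rho} accounts for this dilation, so we may assume that $L=1$.

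Triangulate $R$ by regular simplices with integer vertices, and embed it in $S^n$ by $e\circ\Gamma_{\eta,0}^{-1}$. The closure of the complement is a PL manifold, and any triangulation of the boundary of a compact PL manifold extends to the manifold \cite{Arm67}. We can thus identify $S^n$ with a lattice sphere $\Sigma$ in which $R$ is a subcomplex. The inclusion of $R$ is a $\Z$-homeomorphism onto its image. The point $e(y,0)$ becomes $\gamma_{\eta,0}(y)\in R$.

Identify an $n$-simplex $\Delta$ of $\Sigma$ with a regular simplex of $\R^n$ that has integer vertices and whose interior meets $U$. The closures of the two complements are balls, so this identification extends to a homeomorphism $\Sigma\to\R^n\cup\{\infty\}$. Shrinking $U$, we regard it as an open subset of $\Int\Delta$.

\smallskip
\noindent\textbf{Step 2: squeezing.}
By Lemma~\ref{l:squeeze}, a composite of moves sends $K$ into $U$. It also sends the translate $K+\xi\seq\Int R$ into $U$ for all small $\xi\in\R^n$. Choose such a $\xi$ with $1,\xi_1,\dots,\xi_n$ linearly independent over $\Q$. On each simplex of $K$, two independent rational linear forms have constant rational values. Hence $K+\xi$ is generic. By Lemma~\ref{l:integral}, there is a $\Z$-homeomorphism $h$ of $\Sigma$ such that
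\begin{equation}\label{eq:open}
h(K+\xi)\seq U,\qquad K+\tau\xi\seq\Int R\quad\text{for all }\tau\in I .
\end{equation}

With $h$ fixed, these conditions are open in $\xi$. We may therefore replace $\xi$ by a point of $\frac1q\Z^n$, where $q$ is a large prime and $\xi_n\notin\Z$. As $q\xi_n$ is invertible modulo $q$, there are $v,v'\in\Z^k\times\{0\}$ with
\[
\xi=\xi_n(e_n+v)+v'.
\]

\smallskip
\noindent\textbf{Step 3: placing a slab next to $K+\xi$.}
Let $p$ be a multiple of $q$ and put $\lambda\df1/p$. For $(u,s)\in\R^k\times\R$, write $u_0\df s$ and define successively
\begin{align*}
x_n&\df u_k+p\xi_nu_0,\\
x_i&\df u_{i-1}+pu_i\qquad(i=1,\dots,k-1),\\
x_k&\df u_{k-1}+\phi(x_1,\dots,x_{k-1},\,px_n-p\xi_n),\\
H(u,s)&\df x+x_nv+v'.
\end{align*}
Up to renaming the coordinates, $H$ is a composite of maps that add to one coordinate a $\Z$-map of the others. So $H$ is a $\Z$-homeomorphism of $\R^n$.

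Write $y_0\df1$. For $\tau\in I$, put
\begin{align*}
A_\tau(y)&\df(y_1+\tau\lambda y_0,\ \dots,\ y_{k-1}+\tau\lambda y_{k-2},\ y_k),\\
\beta_\tau(y)&\df\gamma_{0,\lambda}(A_\tau(y))+\tau(\lambda y_{k-1}e_k+\lambda y_kv+\xi).
\end{align*}
Substituting $(u,s)=\rho(y,0)=(\lambda y,\lambda)$ gives $H(\rho(y,0))=\beta_1(y)$. As $p\to\infty$, the point $\beta_\tau(y)$ tends to $\gamma_{0,0}(y)+\tau\xi$, uniformly for $y\in Y$ and $\tau\in I$. By \eqref{eq:open} and the choice of $R$, we can fix $p$ so large that $h(\beta_1(Y))\seq U$ and
\begin{equation}\label{eq:path}
\gamma_{(1-\tau)\eta,\tau\lambda}(Y)\seq\Int R,\qquad\beta_\tau(Y)\seq\Int R\qquad\text{for all }\tau\in I .
\end{equation}
Then fix $M$ so large that $H(\rho(Y\times I))\seq\Int R\cap h^{-1}(U)$. The map $j\df h\circ H\circ\rho$ is a slab with image in $U$.

The two families in \eqref{eq:path} form a path of embeddings of $Y$ in $\Int R$, from $\gamma_{\eta,0}$ to $\beta_1$. This path is the restriction of a path of homeomorphisms of $\R^n$. For the first family use $\Gamma_{(1-\tau)\eta,\tau\lambda}$. For the second use $\Gamma_{0,\lambda}\circ(A_\tau\times\mathrm{id})$ followed by the invertible affine map
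\[
x\mapsto x+\tau(\lambda\ell_\tau(x)e_k+x_nv+\xi),
\]
where $\ell_\tau$ is the affine function of $x_1,\dots,x_{k-1}$ that recovers $y_{k-1}$ from $A_\tau(y)$. An isotopy of a compact set in a manifold that extends to a neighbourhood is induced by an ambient isotopy \cite[Corollary 1.2]{EK71}. So a homeomorphism of $\Sigma$ sends $\gamma_{\eta,0}(y)$ to $\beta_1(y)$ for all $y\in Y$. Composing it with $h$ completes the proof.
\end{proof}

\section{Loops and the fundamental group of a regluing}\label{s:loops}

Let now $n\geq5$. Our next task is to choose $Y$ and $e$. We start with a knot group in which a small change to the meridian encodes the word problem. The first half of the proof adapts Gordon's version of the Adian--Rabin construction, as presented in \cite[Lemma 3.6]{Mil92}.

\begin{lemma}\label{l:group}
There are a finitely presented group $A$, an element $\mu$ of $\Lambda\df A\times\Z$, and a computable map $w\mapsto z_w$ from words for $G$ to words for $A$, such that:
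\begin{enumerate}
\item $H_1(\Lambda)=\Z$, $H_2(\Lambda)=0$, and $\mu$ normally generates $\Lambda$;
\item if $w=1$ in $G$, then $z_w=1$ in $A$;
\item if $w\neq1$ in $G$, then for either sign some homomorphism on $\Lambda$ kills $z_w^{-1}\mu^{\pm1}$ but does not kill $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_r$ be the generators of $G$, with $x_1\neq1$. Let $(g_i,h_i)$, for $i=1,\dots,r+4$, run through the pairs
\[
(b,d),\quad(b^{-1}ab,d),\quad(b,d^{-1}cd),\quad([x_1,b],d),\quad(x_1b,d),\ \dots,\ (x_rb,d).
\]
Obtain $A_0$ from $G$ by adding generators $a,b,c,d$ and the relations $a^{-i}g_ia^i=c^{-i}h_ic^i$. Killing $d$ kills $b$, and then $a$, $c$ and every $x_i$. So $d$ normally generates $A_0$. As $d$ is conjugate to a commutator, $A_0$ is perfect.

Let $w\neq1$ and add the relation for $i=0$ with $(g_0,h_0)\df([w,b],d^{\pm1})$. In the free product of $G*\langle b\rangle$ and $\langle a\rangle$, every non-zero power of a $g_i$ has a non-empty normal form that begins and ends in the first factor. Hence the elements $a^{-i}g_ia^i$ freely generate a free group. The same holds for the elements $c^{-i}h_ic^i$ of $\langle d\rangle*\langle c\rangle$. The quotient of $A_0$ by the new relation is therefore an amalgamated free product, and so is non-trivial.

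Let $A$ be the universal central extension of $A_0$ \cite[\S5]{Mil71}. Its kernel $H_2(A_0)$ is finitely generated, so $A$ is finitely presented, and $H_1(A)=H_2(A)=0$. The K\"unneth formula gives the homology of $\Lambda$. Choose lifts of the generators of $A_0$, marked by tildes, and put $\mu\df(\tilde d,1)$ and $z_w\df[\tilde w,\tilde b]$.

The quotient of $A$ by the normal closure of $\tilde d$ is abelian and perfect, hence trivial. The quotient of $\Lambda$ by the normal closure of $\mu$ is a quotient of $A$ in which $\tilde d$ is central, so it is trivial too. If $w=1$, then $\tilde w$ is central and $z_w=1$. For (3), project $\Lambda$ onto $A$ and then onto the amalgamated product above.
\end{proof}

\begin{theorem}[Kervaire \cite{Ker65}]\label{t:kervaire}
Let $n\geq5$. Let $\Lambda$ be a finitely presented group with $H_1(\Lambda)=\Z$ and $H_2(\Lambda)=0$, normally generated by $\mu$. There is a PL knot $S^{n-2}\seq S^n$, with a neighbourhood $S^{n-2}\times D^2$, whose complement has fundamental group $\Lambda$ and meridian $\mu$.
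\end{theorem}

The assertion about $\mu$ is part of Kervaire's construction, in which the knot is the belt sphere of a surgery on $\mu$.

\begin{lemma}\label{l:knot}
There are a connected rational polyhedron $C\seq\R^k$ of dimension $2$ with $0\in C$, and a rational regular neighbourhood $N$ of $C$ containing all points within distance $12$ of $C$, for which the following holds. Put
\[
D\df[-1,1]^k,\qquad Y\df N\setminus\Int D .
\]
Some PL embedding $e$ of a neighbourhood of $Y\times\{0\}$ into $S^n$ makes $e(\partial D\times\{0\})$ a knot with group $\Lambda$ and meridian $\mu$, and maps $\pi_1(\Int Y\times\{0\})$ isomorphically onto $A\seq\Lambda$.
\end{lemma}
\begin{proof}
By a theorem of Stallings, every finite $2$-complex is homotopy equivalent to a $2$-dimensional polyhedron in $\R^4$ \cite{DR93}. Since $k\geq4$, we can choose a rational $C\seq\R^k$ with $0\in C$ and $\pi_1(C)=A$.

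Take the knot of Theorem~\ref{t:kervaire}, and let $O$ be the complement of its closed product neighbourhood. Some map from an open regular neighbourhood of $C\times\{0\}$ in $\R^n$ to $O$ induces the inclusion $A\seq\Lambda$. Both manifolds are open and parallelisable, so this map is homotopic to an immersion \cite{Phi67}. As $2+2<n$, a small perturbation makes the immersion injective on $C\times\{0\}$. It is then an embedding near $C\times\{0\}$, and we approximate it by a PL embedding. Thus $N\times[-\eps,\eps]$ embeds in $O$, inducing $A\seq\Lambda$, for a thin enough $N$ and some $\eps>0$. Dilate $C$ and $N$ to obtain the distance $12$.

The manifold $Y$ is a boundary connected sum of $N$ and $S^{n-2}\times I$. Hence $Y\times[-\eps,\eps]$ is a boundary connected sum of $N\times[-\eps,\eps]$ and $S^{n-2}\times D^2$. Embed it in $S^n$ by joining the embedding just found to the neighbourhood of the knot along an arc, and extend over an exterior collar. The sphere $\partial D\times\{0\}$ becomes a parallel copy of the knot, and $\pi_1(Y)$ is carried by the summand $N$.
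\end{proof}

Fix these data. We now drag the hole $D$ around $N$. This is an integral version of the classical point-pushing homeomorphisms.

\begin{lemma}\label{l:translate}
There are homeomorphisms $\Pi_v$ of $\R^k$, for $v\in[-1,1]^k$, such that $\Pi_0$ is the identity, $\Pi_v$ is translation by $v$ on $D$ and the identity outside $[-9,9]^k$, and both maps $(v,y)\mapsto\Pi_v^{\pm1}(y)$ are $\Z$-maps.
\end{lemma}
\begin{proof}
Fix indices $i\neq i'$. Write $\chi(t)\df\max(0,\min(1,t))$ and $\beta(y)\df\chi(3-\max_{l\neq i}|y_l|)$. For $|a|\leq1$, consider the shears
\[
T_a(y)\df y+\max(-\beta(y),\min(a,\beta(y)))\,e_i,\qquad S(y)\df y+5\chi(4-|y_i|)\,e_{i'} .
\]
As in Section~\ref{s:squeeze}, the commutator $S^{-1}T_a^{-1}ST_a$ is the identity outside $[-9,9]^k$. On $[-2,2]^k$ it is translation by $ae_i$, because $S$ takes the translated point to the region where $\beta=0$. Compose these commutators for $i=1,\dots,k$, with $a=v_i$.
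\end{proof}

A \emph{walk} is a sequence $c=(c_0,\dots,c_r)$ in $\R^k$ with $c_0=c_r=0$ and with consecutive points at distance at most $1$. Let $\Phi_c$ be the composite, for $i=0,\dots,r-1$ in this order, of the maps
\[
y\mapsto c_i+\Pi_{c_{i+1}-c_i}(y-c_i).
\]
Then $\Phi_c$ fixes $D$ pointwise, and repeating an entry of $c$ does not change it. If the walk stays within distance $2$ of $C$, then $\Phi_c$ restricts to a homeomorphism of $Y$ that fixes $\partial Y$. In this case let $\psi_c$ be the homeomorphism of $\partial(Y\times I)$ that is $\Phi_c$ on $Y\times\{0\}$ and the identity elsewhere.

Let $C'$ be the union of the unit cubes with integer vertices that meet $C$. An edge loop of $C'$ based at $0$ is a walk, and $\psi_c$ is then a $\Z$-homeomorphism.

\begin{lemma}\label{l:null}
If an edge loop $c$ is null-homotopic in $C'$, then $\psi_c$ extends to a level-preserving $\Z$-homeomorphism of $Y\times I$.
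\end{lemma}
\begin{proof}
Let $\Theta\colon I^2\to C'$ be continuous, traverse $c$ at constant speed on $I\times\{0\}$, and equal $0$ on the other three sides. Choose a multiple $l$ of the length of $c$ such that $\Theta$ varies by less than $1$ between adjacent points of $\frac1l\Z^2$. Round down each coordinate of $\Theta(i/l,i'/l)$. The result is a vertex of $C'$, and adjacent grid points give vertices at distance at most $1$.

We obtain walks $c^0,\dots,c^l$ of equal length, where $c^0$ is $c$ with repetitions and $c^l$ is constant. For $i'/l\leq t\leq(i'+1)/l$, put
\[
c(t)\df c^{i'}+(lt-i')(c^{i'+1}-c^{i'}).
\]
Each $c(t)$ is a walk within distance $2$ of $C$, and $t\mapsto c(t)$ is a $\Z$-map. The required extension is $(y,t)\mapsto(\Phi_{c(t)}(y),t)$.
\end{proof}

\begin{theorem}\label{t:local}
Let $B\seq\R^n$ be any $n$-dimensional cube. There are a rational polyhedron $W\seq\Int B$, which is an $n$-manifold with bicollared boundary, and a computable map $w\mapsto\psi_w$ to $\Z$-homeomorphisms of $\partial W$, such that:
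\begin{enumerate}
\item if $w=1$ in $G$, then $\psi_w$ extends to a $\Z$-homeomorphism of $W$;
\item if $w\neq1$ in $G$, then $B_{\psi_w}$ is not simply connected.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{t:slab} to the embedding of Lemma~\ref{l:knot} with $U=\Int B$, and let $W\df j(Y\times I)$. We identify $W$ with $Y\times I$ through $j$, and work in $S^n=\R^n\cup\{\infty\}$.

Slide the knot $\partial D\times\{0\}$ to $\partial(2D)\times\{1/2\}$, so that it lies in the interior of $W$. Let $\alpha$ be a radial segment from a point $y_0\in\partial D$ to the first point where it meets $\partial N$. The disc $\alpha\times I$ crosses the knot once. So its boundary $m$, based at $(y_0,0)$ and starting along $\alpha\times\{0\}$, is a meridian. After an inner automorphism, we can identify the knot group with $\Lambda$ so that $m=\mu^{\pm1}$. Since $A$ is normal, this still identifies $\pi_1(Y\times\{0\})$ with $A$.

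The inclusions of $Y$ and $C$ in $N$ induce isomorphisms of fundamental groups, where we join the base points inside $D$. So we have identified $\pi_1(C,0)$ with $A$. For each generator of $A$, choose a representing loop in $C$ and an edge loop homotopic to it in $C'$. Let $c(w)$ be the concatenation spelled by $z_w$, and put $\psi_w\df j\psi_{c(w)}j^{-1}$. By Lemma~\ref{l:conjugate} this is a $\Z$-homeomorphism. It is computable from $w$, because $Y$, $j$ and the chosen edge loops are fixed finite data. If $w=1$, then $c(w)$ is null-homotopic in $C'$, and (1) follows from Lemmas~\ref{l:null} and~\ref{l:conjugate}.

For (2), note that $\partial W$ is the double of $Y$. Since $C$ has codimension at least two in $N$, the boundary $\partial N$ is connected and $\pi_1(\partial N)\to\pi_1(Y)$ is onto. Also, $\partial D$ is simply connected. By van Kampen's theorem, $\pi_1(\partial W)=\pi_1(Y)*\langle m\rangle$. Thus $\pi_1(\partial W)\to\pi_1(W)$ is onto, and its kernel is the normal closure of $m$. If $E$ is the closure of $S^n\setminus W$, it follows that
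\[
\pi_1(S^n_{\psi_w})=\pi_1(E)/\langle\!\langle\psi_w(m)\rangle\!\rangle .
\]

Performing the steps of $c(w)$ gradually gives an isotopy of $N$ from the identity to $\Phi_{c(w)}$. This isotopy fixes $\partial N$ and moves $y_0$ along the loop $y_0+c(w)$. Hence the loop made of $\Phi_{c(w)}(\alpha)$ followed by the reverse of $\alpha$ represents $z_w^{-1}$. So the image of $\psi_w(m)$ under $\pi_1(E)\to\Lambda$ is $z_w^{-1}\mu^{\pm1}$.

The image of $\pi_1(E)$ contains $A$, because $Y\times\{0\}\seq E$. If $w\neq1$, Lemma~\ref{l:group}(3) therefore gives a non-trivial homomorphism on $\pi_1(S^n_{\psi_w})$. Finally, $S^n_{\psi_w}$ is obtained from $B_{\psi_w}$ by attaching an $n$-cell, so the two spaces have the same fundamental group.
\end{proof}

\section{Presentations, subalgebras and retracts}\label{s:main}

We first prove the Fact from Section~\ref{s:intro}. Grushko's theorem is used in the same way as for manifolds; see \cite{Poo14}.

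\begin{theorem}\label{t:fact}
Let $X\seq I^m$ be a rational polyhedron of dimension $n\geq5$. From $w$ one can compute a rational polyhedron $X_w\seq I^{2m+1}$ that is $\Z$-homeomorphic to $X$ if $w=1$, and is not homotopy equivalent to $X$ if $w\neq1$.
\end{theorem}
\begin{proof}
Let $\sigma$ be an $n$-simplex of a rational triangulation of $X$. The integer points in the linear span of $\sigma\times\{1\}$ form a direct summand of $\Z^{m+1}$. It has a basis $b_0,\dots,b_n$ in which $b_0$ has last coordinate $d>0$ and the other vectors have last coordinate $0$. Parametrise the affine span of $\sigma$ by the map $\kappa$ with
\[
(\kappa(x),1)=\tfrac1d(b_0+x_1b_1+\dots+x_nb_n).
\]
The integer affine functions on $\R^m$ pull back under $\kappa$ to exactly the functions $\ell/d$, with $\ell$ an integer affine function on $\R^n$. Hence conjugation by $\kappa$ sends $\Z$-homeomorphisms to $\Z$-homeomorphisms.

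Choose a cube $B$ with $\kappa(B)$ in the relative interior of $\sigma$, and apply Theorem~\ref{t:local}. Let $X_w$ be the regluing of $X$ along $\kappa\psi_w\kappa^{-1}$, realised as in Lemma~\ref{l:reglue}. That lemma settles the case $w=1$.

Let $w\neq1$. Since $\partial B$ is simply connected, passing from $X$ to $X_w$ replaces the fundamental group of one component by its free product with the non-trivial group $\pi_1(B_{\psi_w})$. By Grushko's theorem, the sum of the ranks of the fundamental groups of the components increases.
\end{proof}

Write $P_w$ for $X_w$ when $X=I^n$ and $\kappa$ is the identity. It is a connected $n$-manifold, and it is not simply connected when $w\neq1$.

\begin{remark}\label{r:strong}
Consider a regluing of $I^n$ as in Lemma~\ref{l:reglue}, where $W$ is the closure of its interior. Triangulate it by regular simplices so that the copies of $E$ and $W$ are subcomplexes and some integer point is a vertex. Each maximal simplex is $\Z$-homeomorphic to an $n$-dimensional polyhedron in $I^n$, and so contains points of every large prime denominator. Hence the triangulation is strongly regular.
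\end{remark}

\begin{lemma}\label{l:onto}
For $n\geq5$ and every $w$, there is a surjective $\Z$-map $I^n\to P_w$.
\end{lemma}
\begin{proof}
Triangulate $P_w$ as in Remark~\ref{r:strong}, with $n$-simplices $\sigma_1,\dots,\sigma_r$. Since $P_w$ is a connected manifold, the graph that records their common $(n-1)$-faces has a spanning tree. Glue disjoint copies of the $\sigma_i$ along the faces in this tree only. The result is a collapsible simplicial complex $T$ that maps simplicially onto $P_w$.

Place the $l$-th vertex of $T$ at $e_l/d_l$, where $d_l$ is the denominator of its image in $P_w$. Then $T$ is strongly regular and contains a vertex of the ambient cube. The map $T\to P_w$ is a $\Z$-homeomorphism on each simplex. By Theorem~\ref{t:retract}, a $\Z$-map retracts the ambient cube onto $T$.

The strips $\{x\in I^n\mid 2i-1\leq2rx_1\leq2i\}$, for $i=1,\dots,r$, are disjoint, and each has an integer affine map onto $I^n$. So the $i$-th strip contains a rational polyhedron with a $\Z$-map onto the copy of $\sigma_i$ in $T$. Extend these maps to one $\Z$-map from $I^n$ to the ambient cube of $T$. Composing with the retraction and with $T\to P_w$ gives the result.
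\end{proof}

\begin{lemma}\label{l:cone}
Let $n\geq6$. From $w$ one can compute a $\Z$-map retracting $I^{2n+1}$ onto a polyhedron $Q_w$ that is $\Z$-homeomorphic to $I^n$ if $w=1$, and is not homeomorphic to any cube if $w\neq1$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{t:local} in dimension $n-1$ to the cube $I^{n-1}$. Let $W'\df\{(tx,t)\mid x\in W,\ t\in I\}\seq I^n$. Its frontier in $I^n$ is the cone on $\partial W$, where we put $\psi'_w(tx,t)\df(t\psi_w(x),t)$. Coning turns an affine piece $x\mapsto Ax+b$ into $(u,t)\mapsto(Au+tb,t)$, so it preserves $\Z$-homeomorphisms. Let $Q_w\df(I^n)_{\psi'_w}$. If $w=1$, then $Q_w$ is $\Z$-homeomorphic to $I^n$ by Lemma~\ref{l:reglue}.

The cube $I^n$ is the cone with apex $0$ on the ball $B'\df\{x\in I^n\mid\max_ix_i=1\}$, which contains $I^{n-1}\times\{1\}$. Thus $Q_w$ is PL homeomorphic to the cone on $B'_{\psi_w}$, and so it has a collapsible triangulation. Remark~\ref{r:strong} and Theorem~\ref{t:retract} give a retraction, and Remark~\ref{r:search} computes one.

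If $w\neq1$, then $B'_{\psi_w}$ is not simply connected, and so neither is $Q_w$ with its apex removed. On the other hand, $I^n$ with one point removed is simply connected. Cubes of other dimensions are excluded because $Q_w$ has dimension $n$.
\end{proof}

\begin{mtheorem}[Main Result]
It is undecidable whether an MV-algebra is free, and also whether it is isomorphic to $\FF_n$, when the algebra is given in any one of the following ways:
\begin{enumerate}
\item by a finite presentation on $2n+1$ generators, for fixed $n\geq5$;
\item as the subalgebra of $\FF_n$ generated by $2n+1$ terms, for fixed $n\geq5$;
\item as the range of an idempotent endomorphism of $\FF_{2n+1}$, for fixed $n\geq6$.
\end{enumerate}
\end{mtheorem}
\begin{proof}
If $w=1$, then $\MM(P_w)$ and $\MM(Q_w)$ are isomorphic to $\FF_n$. If $w\neq1$, then neither polyhedron is homeomorphic to a cube, so neither algebra is free, by Theorem~\ref{t:duality}(3).

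It remains to compute descriptions of the required kinds, using Remark~\ref{r:search}. For (1), find a term whose zero set is $P_w$; it gives a presentation of $\MM(P_w)$. For (2), find $2n+1$ terms that map $I^n$ onto $P_w$, which exist by Lemma~\ref{l:onto}; they generate a copy of $\MM(P_w)$. For (3), the retraction of Lemma~\ref{l:cone} is an idempotent substitution whose range is isomorphic to $\MM(Q_w)$. In each case a decision procedure would solve the word problem of $G$.
\end{proof}

\begin{remark}
It is also undecidable whether a finitely presented MV-algebra can be generated by $n$ elements, for fixed $n\geq5$. Indeed, $n$ generators of $\MM(P_w)$ give a $\Z$-homeomorphism of $P_w$ onto a closed subset of $I^n$. Regluing does not change the number of points of any denominator, so this subset contains every rational point and equals $I^n$. Hence $\MM(P_w)$ is $n$-generated if and only if $w=1$.
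\end{remark}

\end{document}
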